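\documentclass[oneside,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}

\newcommand{\R}{\mathbb R}
\newcommand{\mn}{\mathfrak n}
\newcommand{\dd}{\mathrm d}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ip}{\mathbin{\lrcorner}}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\vol}{vol}

\numberwithin{equation}{section}
\newtheorem{teo}{Theorem}[section]
\newtheorem{pro}[teo]{Proposition}
\newtheorem{cor}[teo]{Corollary}
\newtheorem{lm}[teo]{Lemma}
\newtheorem{defi}[teo]{Definition}
\theoremstyle{definition}
\newtheorem{ex}[teo]{Example}
\newtheorem{remark}[teo]{Remark}

\begin{document}

\title{Killing forms on manifolds without conjugate points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
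We show that every Killing form, of any degree, on a compact Riemannian manifold without conjugate points is parallel, and that the same holds for symmetric Killing $2$-tensors. In non-positive curvature, the result on forms extends to complete manifolds of finite volume and to invariant forms on homogeneous spaces.
\end{abstract}

\subjclass[2020]{53C24, 53D25, 53C22, 53C30}
\keywords{Killing forms, Killing tensors, conjugate points, non-positive curvature.}
\maketitle

\section{Introduction}

A differential form $\alpha$ on a Riemannian manifold is a Killing form if $\dot\gamma\ip\alpha$ is parallel along every geodesic $\gamma$. In degree one this is the conservation law given by a Killing vector field. In higher degrees, Killing forms are the simplest invariants of the frame flow \cite[\S4.2]{CLMS}. The basic problem of the subject is to decide which manifolds carry non-parallel ones. They exist on spheres and on Sasakian, nearly K\"ahler and nearly parallel $\mathrm G_2$-manifolds \cite{Se03}. Most of the known obstructions in degree $k\ge2$ require special holonomy or a symmetric metric \cite{bms,MS,Se06,Ya}.

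Del Barco and Moroianu studied this problem on $2$-step nilmanifolds \cite{dBM1,dBM2}. They found that every left-invariant metric on a Heisenberg group has non-parallel Killing forms in all odd degrees less than the dimension. Such forms therefore exist on compact manifolds which are aspherical and almost flat. This leads to the question whether they can exist in non-positive curvature.

For $k=1$ the answer is no, by Bochner's theorem \cite{Bo}. Yano's extension to $k$-forms \cite{Yano} assumes a sign for the curvature term of the Weitzenb\"ock formula, which in general is not controlled by the sign of the sectional curvature. On compact manifolds of strictly negative curvature, Barberis, Moroianu and Semmelmann \cite{BMS} settled the degrees $k=2$ and $k=3$. Their proof for $k=3$ goes through a classification of the possible algebraic types of the form. To our knowledge the problem in arbitrary degree has remained open, even in negative curvature.

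In this paper we solve it in all degrees, with no assumption on the sign of the curvature. Our main result, Theorem \ref{main}, states that \emph{every Killing form on a compact Riemannian manifold without conjugate points is parallel}. These manifolds include all compact manifolds with non-positive curvature or with Anosov geodesic flow. They may have regions of positive curvature \cite{Gu}, and according to the recent preprint \cite{OA} they need not admit any non-positively curved metric. It follows that a compact negatively curved $n$-manifold has no non-zero Killing form of degree $0<k<n$, unless it is locally K\"ahler, quaternion-K\"ahler or Cayley hyperbolic (Corollary \ref{neg}).

As in \cite{BMS}, we start from the quadratic first integral $|\dot\gamma\ip\alpha|^2$. In Theorem \ref{teoK} we show that \emph{every symmetric Killing $2$-tensor on a compact manifold without conjugate points is parallel}. This was known in non-positive curvature \cite{DS,HMS}, and it is obvious when the geodesic flow has a dense orbit. Our proof is an induction on the number of eigenvalues. It rests on the fact that the absence of conjugate points passes from the geodesic flow to the Hamiltonian flow of the first integral.

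Next, we study Killing forms whose Killing tensor is parallel. Proposition \ref{index} shows that the index form of geodesics, averaged over the unit tangent bundle, vanishes on a test field built from $\dd\alpha$. Without conjugate points, this is the equality case of the integral inequality of Hopf and Green \cite{Gr,Ho}, and it forces $\dd\alpha=0$. The algebraic type of $\alpha$ plays no role, which is why all degrees can be treated at once.

Finally, in Theorem \ref{noncpt} we extend the result to non-positively curved manifolds of finite volume, and to invariant forms on non-positively curved homogeneous spaces, in particular on Lie groups. On nilpotent Lie groups only the first of the two steps above breaks down: whatever the nilpotency degree, a left-invariant Killing form is parallel as soon as its Killing tensor is (Proposition \ref{nil}).

\section{Riemannian geometry of manifolds without conjugate points}

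Let $(M,g)$ be a smooth connected Riemannian manifold of dimension $n$, without boundary. We write $\la\cdot,\cdot\ra$ for $g$ and the inner products it induces, and we identify vectors with $1$-forms. Throughout, $\{e_i\}$ is a local orthonormal frame, parallel at the point under consideration, and $\nabla_i:=\nabla_{e_i}$. Sums run over all repeated indices. Our curvature conventions are
\[
R_{X,Y}=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]},\qquad R_{abcd}=\la R_{e_a,e_b}e_c,e_d\ra,\qquad \Ric_{ij}=\sum R_{iaaj}.
\]
The Jacobi operator of a vector $v$ is $R_vw:=R_{w,v}v$. We denote by $\pi:TM\to M$ the projection, by $SM$ the unit tangent bundle with its Liouville measure, and by $\varphi_t$ the geodesic flow. A prime denotes the covariant derivative along geodesics.

A \emph{Riccati solution} along a geodesic $\gamma:\R\to M$ is a smooth field $U(t)$ of symmetric endomorphisms of $T_{\gamma(t)}M$, defined for all $t\in\R$, such that
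\begin{equation}\label{ric}
U'+U^2+R_{\dot\gamma}=0.
\end{equation}
We will use the following theorem of Hopf and Green \cite{Gr,Ho}. Their solution is defined on $v^\perp$, and we extend it by $U_vv=0$.

\begin{pro}\label{green}
If $(M,g)$ is complete and has no conjugate points, there is a Borel measurable field of symmetric endomorphisms $U_v$ of $T_{\pi(v)}M$, $v\in SM$, such that $U_{\dot\gamma(t)}$ is a Riccati solution along every unit speed geodesic $\gamma$.
\end{pro}

The next two lemmas are essentially contained in \cite{Eb,Gr}. We prove them in the form needed here.

\begin{lm}\label{jac}
Let $U$ be a Riccati solution along $\gamma$. Then $\gamma$ has no conjugate points. If moreover $\|R_{\dot\gamma}\|\le c^2$ for a constant $c\ge0$, then $\|U\|\le c$, and every bounded Jacobi field $J$ along $\gamma$ satisfies $J'=UJ$.
\end{lm}

\begin{proof}
For a Jacobi field $J$, put $W:=J'-UJ$. By \eqref{ric},
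\begin{equation}\label{JW}
W'=-UW,\qquad \la J,W\ra'=|W|^2.
\end{equation}
If $J$ vanishes at two different times, then $W=0$ between them. So $J'=UJ$ there, and $J=0$.

Assume now that $\|R_{\dot\gamma}\|\le c^2$. For a parallel unit field $w$, the function $f:=\la Uw,w\ra$ satisfies $f'\le c^2-f^2$. If $|f|>c$ at some point, then $f$ blows up in finite forward or backward time. Hence $\|U\|\le c$.

If $J$ is bounded, then so is $J''$, and thus so are $J'$, $W$ and $W'$. By \eqref{JW}, $|W|^2$ is integrable on $\R$. Being Lipschitz, it tends to $0$ at $\pm\infty$. The same then holds for $\la J,W\ra$, and \eqref{JW} gives $W=0$.
\end{proof}

\begin{lm}\label{hopf}
Let $(M,g)$ be compact without conjugate points, and let $Z$ be a smooth section of $\pi^*(TM\otimes\Lambda^lTM)$ over $SM$. With $R_v$ and $U_v$ acting on the factor $TM$, one has
\[
\int_{SM}\left(|Z'|^2-\la R_vZ,Z\ra\right)=\int_{SM}|Z'-U_vZ|^2 .
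\]
\end{lm}

\begin{proof}
The function $F:=\la U_vZ,Z\ra$ is measurable and smooth along the orbits of $\varphi_t$. By \eqref{ric},
\[
F'=|Z'|^2-\la R_vZ,Z\ra-|Z'-U_vZ|^2 .
\]
Both $F$ and $F'$ are bounded by Lemma \ref{jac}. We integrate the equality $F\circ\varphi_1-F=\int_0^1F'\circ\varphi_t\,\dd t$ over $SM$. Since the Liouville measure is invariant, we get $\int_{SM}F'=0$.
\end{proof}

We will also need the symplectic description of Riccati solutions. The Levi-Civita connection splits each tangent space of $TM\simeq T^*M$ into a horizontal and a vertical copy of the tangent space of $M$. In this splitting, $\dd\varphi_t$ maps the initial data $(J(0),J'(0))$ of a Jacobi field to $(J(t),J'(t))$. The Lagrangian subspaces transverse to the vertical are the graphs of the symmetric endomorphisms.

We call a Lagrangian subspace $E\subset T_v(TM)$ \emph{regular} if $\dd\varphi_t(E)$ is transverse to the vertical for every $t\in\R$. A field $U$ satisfies \eqref{ric} exactly when all solutions of $J'=UJ$ are Jacobi fields. Hence $E$ is regular if and only if it is the graph of $U(0)$ for some Riccati solution $U$ along the geodesic with initial velocity $v$.

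\section{Symmetric Killing tensors on manifolds without conjugate points}

In this section we determine the quadratic first integrals of geodesic flows without conjugate points. Let $K$ be a field of symmetric endomorphisms of $TM$, and put
\[
T(x,y,z):=\la(\nabla_xK)y,z\ra .
\]
This tensor is symmetric in $y$ and $z$. One calls $K$ a \emph{Killing tensor} if
\begin{equation}\label{cyc}
T(x,y,z)+T(y,z,x)+T(z,x,y)=0
\end{equation}
for all $x,y,z$. In this case
\begin{equation}\label{vKv}
\la(\nabla_vK)v,w\ra=-\tfrac12T(w,v,v).
\end{equation}
Condition \eqref{cyc} says that the functions $H(v):=\frac12|v|^2$ and $u(v):=\frac12\la Kv,v\ra$ Poisson commute on $TM\simeq T^*M$.

Our induction will pass to the leaves of a foliation, which may be non-compact. We therefore work in the following class.

\begin{defi}
A triple $(M,g,K)$ is admissible if $(M,g)$ is complete without conjugate points, $K$ is a Killing tensor, and $\nabla^jR$ and $\nabla^jK$ are bounded for each $j\ge0$.
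\end{defi}

For the rest of this section $(M,g,K)$ is admissible. The Hamiltonian vector field of $u$ has horizontal part $Kv$ and, by \eqref{vKv}, vertical part $(\nabla_vK)v$. Its flow $\psi_s$ preserves $|v|$, so it is complete, and it commutes with $\varphi_t$. The variation through geodesics $\pi(\varphi_t\psi_sv)=\pi(\psi_s\varphi_tv)$ gives the well-known fact that \emph{$K\dot\gamma$ is a Jacobi field along every geodesic $\gamma$}.

\begin{lm}\label{const}
If $v$ is an eigenvector of $K$, then $T(\cdot,v,v)=0$. The eigenvalues of $K$ and their multiplicities are constant on $M$.
\end{lm}

\begin{proof}
Let $Kv=\kappa v$ with $|v|=1$, and let $\gamma$ be the geodesic with $\dot\gamma(0)=v$. The Jacobi field $J:=K\dot\gamma-\kappa\dot\gamma$ is bounded and vanishes at $0$. By Proposition \ref{green} and Lemma \ref{jac}, $0=J'(0)=(\nabla_vK)v$. The first claim follows from \eqref{vKv}. Computing in an eigenbasis, we then get $w(\tr K^j)=j\tr(K^{j-1}\nabla_wK)=0$ for every vector $w$ and every $j\ge1$.
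\end{proof}

\begin{lm}\label{int}
Assume that $K$ is positive semi-definite. Then
\begin{equation}\label{sym}
T(Kz,v,y)=T(Ky,v,z),\qquad\mbox{for all }v\in\ker K\mbox{ and all }y,z,
\end{equation}
and the distribution $\im K$ is integrable.
\end{lm}

\begin{proof}
We may assume that $|v|=1$. Let $\gamma_s$ be the geodesic with initial velocity $v+sy$. Since $u$ is a first integral, at all times we have
\[
|K\dot\gamma_s|^2\le\|K\|\,\la K\dot\gamma_s,\dot\gamma_s\ra=s^2\,\|K\|\,\la Ky,y\ra .
\]
The Jacobi fields $J_s:=s^{-1}K\dot\gamma_s$ along $\gamma_s$, $s\neq0$, are thus uniformly bounded. By \eqref{vKv} and Lemma \ref{const}, their initial data are
\[
J_s(0)=Ky,\qquad \la J_s'(0),w\ra=-T(w,v,y)-\tfrac s2T(w,y,y).
\]
As $s\to0$ they converge to a bounded Jacobi field along $\gamma_0$. Lemma \ref{jac} applied to this field gives $\la U_vKy,w\ra=-T(w,v,y)$. Taking $w=Kz$ and using the symmetry of $U_v$, we obtain \eqref{sym}.

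If now $y$ and $z$ are vector fields, then $\la\nabla_{Kz}(Ky),v\ra=T(Kz,v,y)$, because $Kv=0$. So \eqref{sym} says that $[Ky,Kz]$ is orthogonal to $\ker K$.
\end{proof}

Assume that $K$ is positive semi-definite and non-zero, and let $L$ be a leaf of $\im K$. We denote by $g_L$ and $K_L$ the restrictions of $g$ and $K$ to $TL$, and by $\nabla^L$ the Levi-Civita connection of $g_L$. Since $K$ preserves $TL$, for vector fields $x,y,z$ tangent to $L$ we have
\begin{equation}\label{leaf}
\la(\nabla^L_xK_L)y,z\ra=\la\nabla_x(Ky),z\ra-\la\nabla_xy,Kz\ra=T(x,y,z).
\end{equation}
As $K_L$ is positive definite, $h:=g_L(K_L^{-1}\cdot,\cdot)$ is a second Riemannian metric on $L$.

\begin{pro}\label{step}
The triple $(L,h,K_L^{-1})$ is admissible.
\end{pro}

\begin{proof}
\emph{The Killing equation.} By \eqref{leaf}, $K_L$ is a Killing tensor of $g_L$. So the functions $H_L$ and $u_L$ on $T^*L$ defined by $(g_L,K_L)$ Poisson commute. The pair $(h,K_L^{-1})$ defines the same two functions with their roles exchanged: $u_L$ is the geodesic Hamiltonian of $h$, and $H_L$ is the quadratic function of $K_L^{-1}$. Hence $K_L^{-1}$ is a Killing tensor of $h$.

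\emph{Completeness and bounds.} The leaves of a foliation of a complete manifold are complete, and $h$ is uniformly equivalent to $g_L$, so $h$ is complete. By Lemma \ref{const}, the orthogonal projection $P$ onto $\im K$ is a polynomial in $K$ with constant coefficients, so all its covariant derivatives are bounded. For any covariant tensor $Q$ on $M$, the derivative $\nabla^L(Q|_L)$ is the restriction of $\nabla(Q(P\cdot,\ldots,P\cdot))$. By the Gauss equation, the curvature of $g_L$ is the restriction of a tensor built from $R$ and $\nabla P$. Thus this curvature and $K_L^{\pm1}$ have bounded $\nabla^L$-derivatives of all orders. The Levi-Civita connection of $h$ differs from $\nabla^L$ by a contraction of $K_L\otimes\nabla^LK_L^{-1}$, and the required bounds for $h$ follow.

\emph{Conjugate points.} We first show that $\dd\psi_s$ maps regular subspaces at points of $SM$ to regular subspaces. Along an orbit $v(s)$ of $\psi_s$, the horizontal and vertical parts $(a,b)$ of a vector transported by $\dd\psi_s$ satisfy
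\begin{align*}
\tfrac{\nabla}{\dd s}a&=(\nabla_aK)v+Kb,\\
\tfrac{\nabla}{\dd s}b&=(\nabla^2_{a,v}K)v+(\nabla_bK)v+(\nabla_vK)b+R_{Kv,a}v .
\end{align*}
The coefficients of this linear system are bounded on $SM$. Choose $c\geq 0$ with $\|R_v\|\le c^2$ on $SM$. There is then $\varepsilon>0$, independent of $v\in SM$, with the following property: for $|s|\le\varepsilon$, the image under $\dd\psi_s$ of the graph of any endomorphism of norm at most $c$ is transverse to the vertical.

Let $E$ be a regular subspace at a point of $SM$. By Lemma \ref{jac}, each $\dd\varphi_t(E)$ is such a graph. Therefore
\[
\dd\varphi_t(\dd\psi_sE)=\dd\psi_s(\dd\varphi_tE)
\]
is transverse to the vertical for all $t\in\R$ and $|s|\le\varepsilon$. So $\dd\psi_s(E)$ is regular for $|s|\le\varepsilon$, and by iteration for all $s\in\R$.

We now pass to the leaf. Let $C:=T^*M|_L$, and let $q:C\to T^*L$ be the restriction of covectors. The map $q$ is a submersion which pulls back the symplectic form of $T^*L$ to the restriction of that of $T^*M$. Moreover $u|_C=u_L\circ q$, and $\psi_s$ preserves $C$ because $Kv$ is tangent to the foliation. It follows that $q\circ\psi_s=\varphi^h_s\circ q$, where $\varphi^h_s$ is the geodesic flow of $h$ on $T^*L$.

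Let $E$ be a Lagrangian subspace at a point $v\in C$, transverse to the vertical. Then $E\cap T_vC$ projects isomorphically onto $T_{\pi(v)}L$. The subspace $E_L:=\dd q(E\cap T_vC)$ has the same property and is isotropic. So $E_L$ is Lagrangian and transverse to the vertical of $T^*L$. If $|v|=1$, we can take $E$ regular by Proposition \ref{green}. Then $\dd\varphi_s^h(E_L)=(\dd\psi_sE)_L$ is transverse to the vertical for all $s$, that is, $E_L$ is regular for $h$. By Lemma \ref{jac}, the $h$-geodesic with initial covector $q(v)$ has no conjugate points. Up to reparametrization, every non-constant $h$-geodesic is of this form.
\end{proof}

We are now in a position to carry out the induction.

\begin{teo}\label{teoK}
If $(M,g,K)$ is admissible, then $K$ is parallel. In particular, every symmetric Killing $2$-tensor on a compact Riemannian manifold without conjugate points is parallel.
\end{teo}

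\begin{proof}
Let $\kappa_1<\ldots<\kappa_m$ be the distinct eigenvalues of $K$, which are constant by Lemma \ref{const}, and let $V_1,\ldots,V_m$ be the eigendistributions. We use induction on $m$. The case $m=1$ is clear, so let $m\ge2$.

We apply Proposition \ref{step} to the positive semi-definite Killing tensor $\tilde K:=K-\kappa_1\mathrm{Id}$, whose image is $V_1^\perp$. On each leaf $L$, the tensor $\tilde K_L^{-1}$ has $m-1$ eigenvalues, so it is parallel for $h$ by the induction hypothesis. Then $g_L=h(\tilde K_L\cdot,\cdot)$ is also parallel for $h$. The two metrics thus have the same Levi-Civita connection, and $\nabla^L\tilde K_L=0$. By \eqref{leaf}, $T$ vanishes when its three arguments lie in $V_1^\perp$. Using $\kappa_m\mathrm{Id}-K$ instead, we see that $T$ also vanishes when its three arguments lie in $V_m^\perp$.

It remains to evaluate $T$ on the permutations of triples $x\in V_1$, $y\in V_j$, $z\in V_m$, where $1\le j\le m$. We apply \eqref{sym} to $K-\kappa_1\mathrm{Id}$ with $v=x$, and to $\kappa_m\mathrm{Id}-K$ with $v=z$. This gives
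\begin{align*}
(\kappa_m-\kappa_1)\,T(z,x,y)&=(\kappa_j-\kappa_1)\,T(y,z,x),\\
(\kappa_m-\kappa_1)\,T(x,y,z)&=(\kappa_m-\kappa_j)\,T(y,z,x).
\end{align*}
The sum of these equations reads $T(z,x,y)+T(x,y,z)=T(y,z,x)$. Comparing with \eqref{cyc}, we get $T(y,z,x)=0$. The two equations then give $T(z,x,y)=T(x,y,z)=0$.
\end{proof}

\section{Killing forms with parallel Killing tensor}

The results of this section are local and hold on any Riemannian manifold. Let $\alpha$ be a Killing $k$-form with $k\ge1$. This means that
\begin{equation}\label{kill}
\nabla_x\alpha=x\ip\beta\quad\mbox{for all }x,\qquad\mbox{where }\ \beta:=\tfrac1{k+1}\dd\alpha .
\end{equation}
We abbreviate
\[
\alpha_i:=e_i\ip\alpha,\qquad \beta_i:=e_i\ip\beta,\qquad \beta_{ij}:=e_j\ip e_i\ip\beta,\qquad \sigma:=\delta\beta=-\sum e_i\ip\nabla_i\beta .
\]
An endomorphism $A$ acts on forms as the derivation $A_*:=\sum Ae_i\wedge e_i\ip{}$, and we omit the star for $A=R_{x,y}$. We will often use that $\sum\la e_i\ip\phi,e_i\ip\phi'\ra=l\la\phi,\phi'\ra$ for $l$-forms $\phi,\phi'$.

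Since $\dd\beta=\sum e_i\wedge\nabla_i\beta=0$, we have
\begin{equation}\label{closed}
\sum e_i\wedge (x\ip\nabla_i\beta)=\nabla_x\beta,\qquad
\sum e_i\wedge (y\ip x\ip\nabla_i\beta)=x\ip\nabla_y\beta-y\ip\nabla_x\beta .
\end{equation}
Differentiating \eqref{kill} and using the first of these relations yields the standard formulas (see \cite{Se03})
\begin{equation}\label{prol}
R_{x,y}\alpha=y\ip\nabla_x\beta-x\ip\nabla_y\beta,\qquad k\nabla_x\beta=\sum e_i\wedge R_{x,e_i}\alpha .
\end{equation}

Define tensors $K_\alpha$ and $\tau$ by
\[
\la K_\alpha y,z\ra:=\la y\ip\alpha,z\ip\alpha\ra,\qquad \tau(x,y,z):=\la y\ip x\ip\beta,z\ip\alpha\ra .
\]
The tensor $\tau$ is skew-symmetric in $x,y$, and $\la(\nabla_xK_\alpha)y,z\ra=\tau(x,y,z)+\tau(x,z,y)$. Hence $K_\alpha$ is a Killing tensor, and \emph{$K_\alpha$ is parallel if and only if $\tau$ is a $3$-form}.

\begin{pro}\label{sig}
If $K_\alpha$ is parallel, then $|\beta|$ is constant and
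\begin{equation}\label{sigma}
\la y\ip\sigma,z\ip\alpha\ra=k\la y\ip\beta,z\ip\beta\ra,\qquad\mbox{for all }y,z.
\end{equation}
\end{pro}

\begin{proof}
We compute the divergence of the $3$-form $\tau$ in two ways, starting from
\[
(\nabla_w\tau)(x,y,z)=\la y\ip x\ip\nabla_w\beta,z\ip\alpha\ra+\la y\ip x\ip\beta,z\ip w\ip\beta\ra .
\]
By \eqref{closed} and \eqref{prol}, the trace in $w$ and $z$ equals $-\la R_{x,y}\alpha,\alpha\ra=0$. So the trace in $w$ and $x$ vanishes too, and this is \eqref{sigma}.

We now take the divergence of \eqref{sigma} in the variable $y$. Since $\delta\sigma=0$, the left hand side gives
\[
\sum\la e_i\ip\sigma,z\ip e_i\ip\beta\ra=-k\la\sigma,z\ip\beta\ra .
\]
By \eqref{closed}, the right hand side gives
\[
-k\la\sigma,z\ip\beta\ra+k\sum\la \beta_i,z\ip\nabla_i\beta\ra=-k\la\sigma,z\ip\beta\ra+k\la\beta,\nabla_z\beta\ra .
\]
Thus $\la\beta,\nabla_z\beta\ra=0$ for every $z$.
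\end{proof}

Consider the $1$-form $\theta(x):=\la\sigma,x\ip\beta\ra$ and the two curvature terms
\begin{equation}\label{rrho}
r:=\sum\Ric_{ij}\la\beta_i,\beta_j\ra,\qquad
\rho:=-\sum\la R_{e_j,e_i}\beta_j,\beta_i\ra=\sum R_{abcd}\la\beta_{ca},\beta_{bd}\ra .
\end{equation}

\begin{pro}\label{boch}
If $K_\alpha$ is parallel, then
\begin{equation}\label{eqboch}
\rho=k|\nabla\beta|^2,\qquad r=(k-1)|\nabla\beta|^2+|\sigma|^2+\dv\theta .
\end{equation}
\end{pro}

\begin{proof}
Since $|\beta|$ is constant, $\la\nabla^*\nabla\beta,\beta\ra=|\nabla\beta|^2$. The divergence of the second equation in \eqref{prol} reads
\[
k\nabla^*\nabla\beta=-\sum e_i\wedge(\nabla_jR)_{e_j,e_i}\alpha-\sum e_i\wedge R_{e_j,e_i}\beta_j .
\]
Its scalar product with $\beta$ is
\[
k|\nabla\beta|^2=-\sum(\nabla_jR)_{jiab}\,\tau(e_i,e_b,e_a)+\rho .
\]
As $\tau$ is a $3$-form, the sum vanishes by the first Bianchi identity. This proves the first formula.

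The Weitzenb\"ock formula for the closed form $\beta$ is
\[
\dd\sigma=\nabla^*\nabla\beta+\sum e_i\wedge (e_j\ip R_{e_j,e_i}\beta).
\]
Moreover, $\sum_je_j\ip R_{e_j,e_i}\beta=\Ric(e_i)\ip\beta+\sum_jR_{e_j,e_i}\beta_j$. Therefore
\[
\la\dd\sigma,\beta\ra=|\nabla\beta|^2+r-\rho=r-(k-1)|\nabla\beta|^2 .
\]
The second formula follows, because $\dv\theta=\la\dd\sigma,\beta\ra-|\sigma|^2$.
\end{proof}

\begin{remark}
A Killing $2$-form with $K_\alpha=\mathrm{Id}$ is the fundamental form of a nearly K\"ahler structure. In that case, identities of this kind go back to Gray \cite{Gray}.
\end{remark}

\section{Killing forms on compact manifolds without conjugate points}

In this section we combine the local identities above with Lemma \ref{hopf}. We keep the same notation. To the Killing form $\alpha$ we associate two sections of $\pi^*(TM\otimes\Lambda^{k-1}TM)$ over $SM$, whose values at $v$ are
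\[
Y:=\sum e_i\otimes\alpha_i,\qquad Z:=Y'=\sum e_i\otimes(e_i\ip v\ip\beta).
\]

\begin{pro}\label{index}
If $K_\alpha$ is parallel, then at every point $p\in M$ the mean value of $|Z'|^2-\la R_vZ,Z\ra$ over the unit sphere of $T_pM$ equals $-\frac{k}{n(n+2)}\dv\theta$.
\end{pro}

\begin{proof}
For a function $f$ on the unit sphere, let $[f]$ denote $n(n+2)$ times its mean value. Every $4$-linear form $Q$ satisfies
\[
[Q(v,v,v,v)]=\sum\big(Q(e_a,e_a,e_b,e_b)+Q(e_a,e_b,e_a,e_b)+Q(e_a,e_b,e_b,e_a)\big).
\]
We first apply this to $|Z'|^2=k|v\ip\nabla_v\beta|^2$, and get
\[
[\,|Z'|^2\,]=k\Big(|\sigma|^2+(k+1)|\nabla\beta|^2+\sum\la e_a\ip\nabla_b\beta,e_b\ip\nabla_a\beta\ra\Big).
\]
By \eqref{closed} the last sum equals $|\nabla\beta|^2$. Hence
\begin{equation}\label{kin}
[\,|Z'|^2\,]=k|\sigma|^2+k(k+2)|\nabla\beta|^2 .
\end{equation}

Next, $\la R_vZ,Z\ra=\sum\la R_{e_i,v}v,e_j\ra\la e_i\ip v\ip\beta,e_j\ip v\ip\beta\ra$, so that
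\[
[\la R_vZ,Z\ra]=\sum\Ric_{ij}\la\beta_{bi},\beta_{bj}\ra+\sum R_{iabj}\la\beta_{ai},\beta_{bj}\ra+\sum R_{iabj}\la\beta_{bi},\beta_{aj}\ra .
\]
By \eqref{rrho}, the first sum is $kr$ and the third is $\rho$. The Bianchi identity $R_{iabj}=R_{ibaj}-R_{abij}$ turns the second sum into
\[
\sum R_{ibaj}\la\beta_{ai},\beta_{bj}\ra+\sum R_{abij}\la\beta_{ia},\beta_{bj}\ra=2\rho .
\]
Using Proposition \ref{boch} we obtain
\[
[\la R_vZ,Z\ra]=kr+3\rho=k|\sigma|^2+k(k+2)|\nabla\beta|^2+k\dv\theta .
\]
It remains to subtract this from \eqref{kin}.
\end{proof}

This brings us to the main result of the paper.

\begin{teo}\label{main}
Every Killing form on a compact Riemannian manifold without conjugate points is parallel.
\end{teo}

\begin{proof}
Let $\alpha$ be a Killing $k$-form, $k\ge1$. By Theorem \ref{teoK}, $K_\alpha$ is parallel. Proposition \ref{index} and the divergence theorem give
\[
\int_{SM}\left(|Z'|^2-\la R_vZ,Z\ra\right)=0 .
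\]
By Lemma \ref{hopf}, $Z'=U_vZ$ almost everywhere on $SM$.

We take the scalar product of this equation with $Y$. The function $|Y|^2=\tr K_\alpha$ is constant, and differentiating it twice along geodesics gives $\la Y,Z'\ra=-|Z|^2$. On the other hand,
\[
\la Y,U_vZ\ra=\sum\la e_i,U_ve_j\ra\,\tau(v,e_j,e_i)=0,
\]
because $U_v$ is symmetric and $\tau$ is a $3$-form. Thus the continuous function $|Z|^2=k|\nabla_v\alpha|^2$ vanishes almost everywhere, hence everywhere.
\end{proof}

\begin{cor}\label{neg}
Let $(M,g)$ be a compact $n$-dimensional manifold of negative sectional curvature carrying a non-zero Killing $k$-form, $0<k<n$. Then its universal cover is K\"ahler, quaternion-K\"ahler, or homothetic to the Cayley hyperbolic plane. Moreover, $n$ and $k$ are both even.
\end{cor}

\begin{proof}
The form is parallel by Theorem \ref{main}, so the holonomy group of the universal cover is not $\mathrm{SO}(n)$. Since the curvature is negative, the universal cover is irreducible, is not Ricci-flat, and has rank one if it is symmetric. By the Berger--Simons theorem \cite[Ch.~10]{Be}, the holonomy group is $\mathrm U(n/2)$, $\mathrm{Sp}(n/4)\mathrm{Sp}(1)$, or $\mathrm{Spin}(9)$, and the last case is the Cayley hyperbolic plane. Each of these groups contains $-\mathrm{Id}$, so $k$ is even.
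\end{proof}

\begin{ex}\label{heis}
Consider the Heisenberg group of dimension $2m+1$ with any left-invariant metric, and let $z$ be a unit central vector. By \cite[Theorem 5.3]{dBM2}, the forms $z\wedge(\dd z)^j$ are Killing. For $0\le j<m$ they are not closed, hence not parallel. They descend to the quotient by any lattice, and shrinking the center makes the curvature arbitrarily small while the diameter stays bounded. So in Theorem \ref{main} the absence of conjugate points cannot be replaced by asphericity, nor by almost flatness.
\end{ex}

\begin{remark}
The theorem does not extend to conformal Killing forms. Let $\omega$ be the K\"ahler form of a compact complex hyperbolic manifold $(M,g)$, and let $f$ be a non-constant $C^2$-small function. The metric $e^{2f}g$ is negatively curved. By conformal invariance \cite{Se03}, $e^{3f}\omega$ is a conformal Killing form for this metric, and its length is not constant.
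\end{remark}

\section{Killing forms on non-compact manifolds and Lie groups}

Euclidean and real hyperbolic spaces have non-parallel Killing forms of all degrees $0<k<n$, so completeness alone is not enough in Theorem \ref{main}. In non-positive curvature, compactness can be replaced by either of two conditions. The first one involves no growth assumption on the form and no lower bound on the curvature.

\begin{teo}\label{noncpt}
Let $\alpha$ be a Killing form on a complete Riemannian manifold $(M,g)$ of non-positive sectional curvature. Assume that either
\begin{itemize}
\item[(a)] $M$ has finite volume, or
\item[(b)] the group of isometries preserving $\alpha$ is transitive on $M$.
\end{itemize}
Then $\alpha$ is parallel. In particular, on a Lie group with a left-invariant metric of non-positive curvature, all left-invariant Killing forms are parallel.
\end{teo}

\begin{proof}
We first show that $K:=K_\alpha$ is parallel. The field $J:=K\dot\gamma$ is Jacobi along every geodesic $\gamma$, since the argument given for this in Section 3 is local. Hence $(|J|^2)''\ge2|J'|^2$, and $|J|^2$ is convex. In case (b) this function is bounded. In case (a), by Poincar\'e recurrence, for almost every initial velocity in $SM$ it is bounded along two sequences of times tending to $+\infty$ and $-\infty$. A convex function with this property is constant. So in both cases $(\nabla_vK)v=0$ for almost all $v\in SM$, and $\nabla K=0$ by \eqref{vKv} and continuity.

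Since $\Ric\le0$, we have $r\le0$, and \eqref{eqboch} gives
\begin{equation}\label{div}
|\sigma|^2\le-\dv\theta .
\end{equation}
It suffices to prove that $\sigma=0$, for then $\beta=0$ by \eqref{sigma}.

In case (a), choose compactly supported smooth functions $0\le\chi_j\le1$ which tend pointwise to $1$ and satisfy $|\dd\chi_j|\le1/j$. We have $|\theta|\le|\beta||\sigma|$, and $|\beta|$ is constant by Proposition \ref{sig}. From \eqref{div} we get
\[
\int_M\chi_j^2|\sigma|^2\le2\int_M\chi_j\la\dd\chi_j,\theta\ra\le\frac{2|\beta|}{j}\vol(M)^{1/2}\Big(\int_M\chi_j^2|\sigma|^2\Big)^{1/2}.
\]
Letting $j\to\infty$ yields $\sigma=0$.

In case (b), every tangent vector $x$ is the value of a Killing vector field $\xi$ with $\mathcal L_\xi\alpha=0$. Thus $x\ip\beta=\nabla_x\alpha=A_*\alpha$, where $A:=\nabla\xi$ is skew-symmetric. The bilinear form in \eqref{sigma} is symmetric, so
\[
\theta(x)=\sum\la Ae_i\ip\sigma,e_i\ip\alpha\ra=0 .
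\]
Hence $\theta=0$, and $\sigma=0$ by \eqref{div}.
\end{proof}

We conclude by returning to nilpotent Lie groups. Here $K_\alpha$ need not be parallel, as the $1$-form $z$ of Example \ref{heis} shows. The second step of our argument nevertheless has a counterpart, valid for every nilpotency degree.

\begin{pro}\label{nil}
Let $\alpha$ be a left-invariant Killing form on a connected nilpotent Lie group with a left-invariant metric. If $K_\alpha$ is parallel, then $\alpha$ is parallel.
\end{pro}

\begin{proof}
Let $\mn$ be the Lie algebra, and let $x\in\mn$ be orthogonal to $[\mn,\mn]$. By Koszul's formula, $\nabla x=-S$, where $S$ is the symmetric part of $\ad_x$. Since $\tr S=0$, equation \eqref{kill} gives
\[
\dd(x\ip\alpha)=-S_*\alpha-k\,x\ip\beta,\qquad \delta(x\wedge\alpha)=-S_*\alpha-x\ip\beta .
\]
As $\mn$ is unimodular, $\delta$ is the adjoint of $\dd$ on left-invariant forms, so these two forms are orthogonal. Moreover $\la S_*\alpha,x\ip\beta\ra=\sum\tau(x,Se_i,e_i)=0$, because $\tau$ is a $3$-form. Therefore
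\[
|S_*\alpha|^2+k|x\ip\beta|^2=0,
\]
and Cartan's formula gives $\mathcal L_x\alpha=0$. Since $\mn$ is nilpotent, it is generated by $[\mn,\mn]^\perp$. Hence $\mathcal L_y\alpha=0$ for every $y\in\mn$. So $\alpha$ is bi-invariant and thus closed, and it is parallel by \eqref{kill}.
\end{proof}

\end{document}
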